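# Complex Hessian equations with prescribed singularity: endpoint estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Nguyen solved the complex $m$-Hessian equation in the full mass class of a model potential $\phi$. We extend their theorem to all cohomology classes. We then find the optimal rearrangement-invariant condition on the density under which the solution has exactly the singularity type of $\phi$: membership in the Lorentz space $L^{n/m,1/m}$. The proof rests on two endpoint inequalities on compact Kähler manifolds: the volume–capacity inequality with exponent $n/(n-m)$, and the weak-type form of Błocki's integrability conjecture at the exponent $nm/(n-m)$.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n$ with $\int_X\omega^n=1$. Fix $2\le m<n$ and put
$$q=\frac{nm}{n-m},\qquad |E|=\int_E\omega^n .$$
Let $\theta$ be a smooth closed real $(1,1)$-form. After rescaling $\theta$ we may, and always do, assume $\theta\le\omega$. Let $SH(\theta)\subset SH(\omega)$ be the set of $\theta$-$m$-subharmonic functions with respect to $\omega$. For $u\in SH(\theta)$, write
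$$H(u)=\langle(\theta+dd^cu)^m\rangle\wedge\omega^{n-m},\qquad \mathfrak m(u)=\int_XH(u)$$
for the non-$m$-polar Hessian measure and its mass. Put
$$\mathcal E_v=\{u\in SH(\theta): u\le v+O(1),\ \mathfrak m(u)=\mathfrak m(v)\}.$$

A *model potential* is a $\phi\in SH(\theta)$ with $\mathfrak m(\phi)>0$ and $P[\phi]=\phi$. The last condition means that $\sup\phi=0$ and
$$w\in SH(\theta),\quad w\le\phi+O(1)\quad\Longrightarrow\quad w\le\phi+\sup w.\tag{1.1}$$

For $f\ge0$ with decreasing rearrangement $f^*$, set
$$\Lambda(f)=\int_0^1f^*(s)^{1/m}s^{1/n-1}\,ds .$$
Thus $\Lambda(f)<\infty$ if and only if $f\in L^{n/m,1/m}$.

### Previous results

For $\theta=\omega$, Lu and Nguyen [LN2, Theorem 1.2] solved $H(u)=\mu$ in $\mathcal E_\phi$ for every non-$m$-polar $\mu$ of mass $\mathfrak m(\phi)$. Their solution may be more singular than $\phi$. They note in [LN2, §5] that Błocki's conjecture [B] would give a bound for $u-\phi$ when the density is in $L^p$, $p>n/m$.

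The best related results known to me are the following.

* For $\theta=\omega$ and $\phi=0$, Dinew and Kołodziej [DK] treat $L^p$ densities with $p>n/m$. They use a volume–capacity inequality with any exponent below $n/(n-m)$.
* Orlicz refinements are due to Åhag and Czyż [AC] in domains and to Fang [F] on Hermitian manifolds. Fang's condition is slightly stronger than $L^{n/m}(\log L)^n$.
* Fu, Li, Zhang and Zhang [FLZZ] obtain solutions with minimal singularities in $m$-nef classes of positive mass, for densities in $L^{n/m}(\log L)^r$ with $r>n$.
* Pang, Sun, Wang and Zhou [PSWZ] prove Błocki's conjecture: $SH(\omega)\subset L^p$ for $p<q$. In classes of positive mass they solve the equation with full mass. They also obtain minimal singularities for $L^p$ densities with $p>n/m$, and the volume–capacity inequality with any exponent below $n/(n-m)$.

### New results

Throughout, $C$ denotes positive constants depending only on $(X,\omega,m)$.

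**Theorem A.** *Let $\phi\in SH(\theta)$ be a model potential of mass $M$.*

1. *For every non-$m$-polar positive measure $\mu$ of mass $M$, there is a unique $u\in\mathcal E_\phi$ with $H(u)=\mu$ and $\sup u=0$.*
2. *If $\mu=Mf\omega^n$, then*
$$\phi-C\Lambda(f)\le u\le\phi .$$
3. *Every probability density $f$ has a rearrangement $\tilde f$ such that the solution for $\mu=M\tilde f\omega^n$ satisfies $u(x_0)\le1-C^{-1}M^{1/m}\Lambda(f)$ at a point where $\phi(x_0)=0$.*

*Hence the solutions for all rearrangements of $f$ have the singularity type of $\phi$ if and only if $f\in L^{n/m,1/m}$.*

In particular, $L^{n/m}(\log L)^r$ is sufficient **if and only if $r>n-1$**. Indeed, this space is characterized by $\int_0^1(f^*)^{n/m}\log^r(e/s)\,ds<\infty$, so Hölder's inequality gives $\Lambda(f)<\infty$ for $r>n-1$. For $r=n-1$, a counterexample is $f^*(s)\asymp s^{-m/n}(\log\frac1s\,\log\log\frac1s)^{-m}$ near $0$.

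**Theorem B.** *If $u\in SH(\omega)$ and $\sup u=0$, then $|\{u<-t\}|\le Ct^{-q}$ for all $t>0$.*

This is exactly the decay of the fundamental solution $-|z|^{2-2n/m}$.

**Theorem C.** *For $\phi$ and $M$ as above, let $\mathrm{Cap}_\phi(E)=\sup\{\int_EH(w):w\in SH(\theta),\ \phi-1\le w\le\phi\}$. Then for all Borel sets $E$,*
$$|E|\le C\big(\mathrm{Cap}_\phi(E)/M\big)^{n/(n-m)} .$$

Theorem A(1) unifies the existence theorems of [LN2] and [PSWZ], and its proof adapts known methods. The main contributions are A(2), A(3), B and C. To my knowledge they are new even for $\theta=\omega$, $\phi=0$. The proof of Theorem B does not use the integrability theorem of [PSWZ]. I make no claim about local or Hermitian versions.

**Method and credits.** The key estimate, Proposition 5, bounds lower-order Hessian masses by a power larger than one of the $m$-Hessian mass, up to a scale-invariant logarithm. Applying it along the heat flow removes the logarithm.

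Comparison with an auxiliary Monge–Ampère equation comes from [DK] and [GPT]. Lemma 6 is a heat-flow analogue of Demailly's regularization [De]. The envelopes $P(bu-(b-1)v)$ come from [DDL2, LN2], and the use of envelopes for uniform estimates from [GL]. Section 8 follows the supersolution method of [GLZ, DDL1, LN2] and the uniqueness argument of [LN2].

## 2. Preliminaries

### Known facts

For a real $(1,1)$-form $\alpha$, put $S_k(\alpha)=\alpha^k\wedge\omega^{n-k}/\omega^n$. The cone $\Gamma=\{S_1,\dots,S_m\ge0\}$ is closed and convex and contains the semipositive forms. For $\alpha,\beta\in\Gamma$ and $k\le m$,
$$S_k(\alpha)\le S_k(\alpha+\beta),\qquad S_k(\alpha)\le S_1(\alpha)^k,\qquad|\alpha|\le CS_1(\alpha).$$
The last inequality uses $m\ge2$. Write $\omega_v=\omega+dd^cv$ and $H_k(v)=\omega_v^k\wedge\omega^{n-k}$.

We use the basic theory of [LN1].

* The set $\{u\in SH(\omega):\sup u=0\}$ is compact in $L^1$.
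* Functions in $SH(\omega)$ are quasi-continuous and are decreasing limits of smooth functions in $SH(\omega)$.
* An inequality between two such functions that holds a.e. holds everywhere.
* Negligible sets are $m$-polar.
* For bounded $v,w\in SH(\omega)$ and $k\le m$, the comparison principle $\int_{\{v<w\}}H_k(w)\le\int_{\{v<w\}}H_k(v)$ holds.

We also use the following properties of $H$.

**(P1)** $H(\max(u,v))=H(u)$ on $\{u>v\}$. If $u\le v$, then $H(u)\le H(v)$ on $\{u=v\}$.

**(P2)** Mixed Hessian measures are positive and multilinear. If $\nu$ is non-$m$-polar and $H(u_i)\ge f_i\nu$, then the mixed measure of $u_1,\dots,u_m$ dominates $(f_1\cdots f_m)^{1/m}\nu$.

**(P3)** Suppose $u_j\to u$ monotonically a.e., and $H(u_j)\le\nu$ on a quasi-open set $G$, where $\nu$ is a finite measure. Then $H(u)\le\nu$ on $G$.

**(P4)** If $u\le v+O(1)$, then $\mathfrak m(u)\le\mathfrak m(v)$.

For (P1)–(P3) see [DL] and [LN2, §2 and Theorem 3.3]. They are local statements about $m$-subharmonic functions, so they hold for every $\theta$. Property (P4) is [LN2, Theorem 1.1] for $\theta=\omega$ and [PSWZ, Lemma 2.5] in general.

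### Capacities

For $0\le k\le m$ and $\ell>0$, put
$$c_k^\ell(E)=\sup\Big\{\int_EH_k(w):w\in SH(\omega),\ -\ell\le w\le0\Big\},\qquad\mathrm{Cap}=c_m^1 .$$
These set functions are countably subadditive and increase with $\ell$. They satisfy $|E|\le c_k^\ell(E)\le1$. Testing with $w/2$ gives $c_k^\ell\le2^mc_j^\ell$ for $k\le j\le m$.

For bounded $v\in SH(\omega)$ and $0<\lambda\le\ell$, comparing $v$ with $s+\lambda w/\ell$ gives
$$c_k^\ell(\{v<s-\lambda\})\le(\ell/\lambda)^k\int_{\{v<s\}}H_k(v).\tag{2.1}$$

### Envelopes

Let $P(g)$ be the largest function of $SH(\theta)$ below $g$, when there is one. An inequality $\psi\le bu-(b-1)v$ means $\psi+(b-1)v\le bu$. In contact sets we discard the $m$-polar set where one of the functions is $-\infty$.

**Lemma 1** (cf. [LN2, Proposition 3.10]). *Let $b\ge1$ and $u_1,\dots,u_N,v\in SH(\theta)$. Put $g=b\min_iu_i-(b-1)v$, and suppose $\psi=P(g)$ exists. Then $H(\psi)$ is carried by the union of the contact sets $D_i=\{\psi=bu_i-(b-1)v\}$, and*
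$$H(\psi)+(b-1)^mH(v)\le b^mH(u_i)\quad\text{on }D_i .$$

*Proof.* The inequality follows from (P1) and (P2) applied to $b^{-1}\psi+(1-b^{-1})v\le u_i$.

Take continuous $h_j\downarrow\min_iu_i$. Then $g_j=bh_j-(b-1)v$ is lower semicontinuous and $\psi_j=P(g_j)\downarrow\psi$. Each point of $\{\psi_j<g_j\}$ lies in a small ball $B$ such that $\theta=dd^c\rho$ near $\bar B$ and
$$\sup_{\bar B}(\psi_j+\rho)<\inf_{\bar B}(g_j+\rho).$$
Replace $\max(\psi_j+\rho,-L)$ in $B$ by the solution of the homogeneous Dirichlet problem. This is the usual balayage; see [GN] and [LN1, §4].

As $L\to\infty$, these functions minus $\rho$ decrease to a function $\ge\psi_j$ which, extended by $\psi_j$, is a competitor for $P(g_j)$. So the limit is $\psi_j$, and (P3) gives $H(\psi_j)=0$ on $B$.

Consequently, for $j\ge k$, $H(\psi_j)$ vanishes on the quasi-open set $\{\psi_k<g\}$. By (P3), so does $H(\psi)$. Now let $k\to\infty$. ∎

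**Lemma 2.** *Let $\phi$ be a model potential of mass $M$, and let $u\in\mathcal E_\phi$ with $\sup u=0$. Put*
$$E_s=\{u<\phi-s\},\qquad a(s)=M^{-1}\int_{E_s}H(u).$$
*If $s\ge0$, $t,b>0$ and $b^ma(s)<1$, then $E_{s+t}\subset\{\psi<-bt\}$ for some $\psi\in SH(\theta)$ with $\sup\psi=0$. This also holds for $m=n$.*

*Proof.* For $b\le1$ take $\psi=u$. For $b>1$, fix $k>s+t$ and put $u'=\max(u,\phi-k)$. The measures $H(u')$ and $H(u)$ have mass $M$ and agree outside $E_s$. Hence $\int_{E_s}H(u')=Ma(s)$.

The function $\psi=P(b(u'+s)-(b-1)\phi)$ has the singularity type of $\phi$, so it has mass $M$. Suppose $\sup\psi<0$. By (1.1), its contact set then lies in $E_s$, and Lemma 1 gives $M\le b^mMa(s)$. This is a contradiction, so $\sup\psi\ge0$.

On $E_{s+t}$ we have $\psi\le\phi+b(u'+s-\phi)<-bt$. Subtracting $\sup\psi$ finishes the proof. ∎

## 3. An estimate for lower-order Hessian measures

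**Lemma 3.** *If $\alpha\in\Gamma$, $\beta\ge0$ and $1\le k<m$, then*
$$S_m(\alpha+\beta)^{n-k}\ge S_k(\alpha)^{n-m}S_n(\beta)^{m-k}.$$

*Proof.* We may assume $\beta>0$. The quotient $F=(S_m/S_k)^{1/(m-k)}$ is positive and concave on the interior of $\Gamma$ (see [Tr]). It is therefore nondecreasing along the ray $\beta+t\alpha$, $t\ge0$.

By Newton's inequalities, the ratios $S_j(\beta)/S_{j-1}(\beta)$ decrease with $j$. Hence
$$S_n(\beta)\le S_m(\beta)F(\beta)^{n-m}\le S_m(\alpha+\beta)F(\alpha+\beta)^{n-m}.$$
Raise this to the power $m-k$ and use $S_k(\alpha)\le S_k(\alpha+\beta)$. ∎

**Lemma 4.** *Let $\Omega\subset X$ be an open set whose components have diameter at most $R$. Let $g\ge0$ be bounded and upper semicontinuous, with compact support in $\Omega$ and $\int g\,\omega^n\le1$. Then there is $\psi\in C^\infty(\Omega)$ with*
$$\omega_\psi\ge0,\qquad S_n(\omega_\psi)\ge g/2,\qquad0\le\psi\le C\log(2+R^{2n}\sup g).$$

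*Proof.* Choose a smooth positive $G\ge g/2$ on $X$ with $\int G\omega^n=1$ and $\sup G\le2+\sup g$. By Yau's theorem [Y] there is a smooth $\omega$-psh function $u$ with $\omega_u^n=G\omega^n$ and $\sup u=0$.

The Skoda–Tian estimate [Ti] gives $|\{w<-t\}|\le C_0e^{-\alpha t}$ for all $\omega$-psh $w$ with $\sup w=0$, where $C_0\ge1$ and $\alpha>0$ are fixed. Apply Lemma 2 with $m=n$, $\theta=\omega$, $\phi=0$ and $b=2^{(j-1)/n}$. It shows that $a(s)\le2^{-j}$ implies $a(s+t_j)\le2^{-j-1}$, where
$$t_j=\alpha^{-1}2^{(1-j)/n}\log(2^{j+1}C_0\sup G).$$
Hence $-u\le\sum_{j\ge0}t_j\le C\log(2+\sup g)$. This proves the lemma when $R\ge R_0$, for any fixed $R_0>0$.

Now let $R<R_0$, with $R_0$ small. Each component of $\Omega$ lies in a Euclidean ball of radius $CR$ in one of finitely many fixed charts. Dilate this ball onto the unit ball of $\mathbb C^n\subset\mathbb P^n$. The restriction of $g\omega^n$ to the component becomes a measure of mass at most $1$, with Fubini–Study density at most $CR^{2n}\sup g$.

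Apply the first part on $\mathbb P^n$, add a local potential of the Fubini–Study form, and pull back. This gives a psh function $\psi$ on the component with $(dd^c\psi)^n\ge g\omega^n/2$ and the required oscillation. ∎

**Proposition 5.** *Let $1\le k<m$, $s\in\mathbb R$ and $\lambda>0$. Let $v\in SH(\omega)$ be smooth with $S_k(\omega_v)\le Q$. Suppose the components of $\Omega=\{v<s+\lambda\}$ have diameter at most $R$. If $I=\int_{\{v\le s\}}H_k(v)>0$, then*
$$I^{\frac{n-m}{n-k}}\le C\Big(1+\frac1\lambda\log\Big(2+\frac{R^{2n}Q}I\Big)\Big)^n\int_\Omega H_m(v).$$

*Proof.* Apply Lemma 4 to $g=\mathbf 1_{\{v\le s\}}S_k(\omega_v)/I$. We get $\psi$ with $0\le\psi\le L:=C\log(2+R^{2n}Q/I)$. Put $\varepsilon=\min(1,\lambda/(2L))$ and
$$w=\tfrac12(v+\varepsilon\psi+s+\lambda/4)\quad\text{on }\Omega .$$
Then
$$\{v\le s\}\subset\{v<w\}\subset\{v\le s+3\lambda/4\}\Subset\Omega .$$
Moreover $2\omega_w=\omega_v+\beta$ with $\beta\ge\varepsilon\omega_\psi\ge0$. Thus $\max(v,w)$, extended by $v$, belongs to $SH(\omega)$. The comparison principle gives
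$$\int_{\{v\le s\}}H_m(w)\le\int_\Omega H_m(v).$$
On $\{v\le s\}$, Lemma 3 gives
$$2^mS_m(\omega_w)\ge S_k(\omega_v)^{\frac{n-m}{n-k}}(\varepsilon^ng/2)^{\frac{m-k}{n-k}}\ge\tfrac12\varepsilon^nI^{-\frac{m-k}{n-k}}S_k(\omega_v).$$
Integrating proves the proposition. ∎

## 4. Heat regularization

Let $\Delta u=S_1(dd^cu)$, a positive multiple of the Laplace–Beltrami operator. Let $p_\tau$ be its heat kernel. The Li–Yau estimates [LY] give $c_0\in(0,1)$ such that, for $0<\tau\le1$,
$$p_\tau\le C\tau^{-n},\qquad\tau\partial_\tau p_\tau\ge-Cp_\tau,\qquad\int_{B(x,\sqrt\tau)}p_\tau(x,\cdot)\,\omega^n\ge c_0,\tag{4.1}$$
and $p_{2\tau}(y,\cdot)\ge c_0p_\tau(x,\cdot)$ whenever $d(x,y)\le\sqrt\tau$.

For $u\in SH(\omega)$, put $u_\tau=e^{\tau\Delta}u+\tau$. Since $(1+\Delta u)\omega^n$ is a probability measure,
$$0\le\dot u_\tau:=\partial_\tau u_\tau=1+\Delta u_\tau=e^{\tau\Delta}(1+\Delta u)\le C\tau^{-n}.\tag{4.2}$$
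Thus $u_\tau\downarrow u$ as $\tau\downarrow0$, and $\int(u_\tau-u)\,\omega^n=\tau$. If $-1\le u\le0$, then (4.1) also gives $\tau\dot u_\tau\le C$. If $u\le0$, then $u\le u_{2\tau}$ and the kernel comparison give
$$u\le c_0u_\tau(x)+2\tau\quad\text{on }B(x,\sqrt\tau).\tag{4.3}$$

**Lemma 6.** *There is $K\ge1$, depending only on $(X,\omega)$, such that for all $u\in SH(\omega)$ and $0<\tau\le1$,*
$$dd^cu_\tau+(1+K\tau\dot u_\tau)\,\omega\in\Gamma .$$

*Proof.* By decreasing approximation we may assume $u$ is smooth. The Hodge Laplacian commutes with $dd^c$. By the Weitzenböck formula, $\alpha=\omega+dd^cu_\tau$ therefore solves
$$(\partial_\tau-\Delta)\alpha=\mathcal R\alpha .$$
Here $\Delta$ is the correspondingly normalized connection Laplacian, and $\mathcal R$ is a fixed endomorphism of the bundle of real $(1,1)$-forms. Since $\omega$ is parallel and harmonic, $\mathcal R\omega=0$.

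Because $|\beta|\le CS_1(\beta)$ on $\Gamma$, we can choose $K_0>0$ such that $\mathcal R\beta+K_0S_1(\beta)\omega\ge0$ for all $\beta\in\Gamma$.

The function $\dot u_\tau=S_1(\alpha)$ solves the heat equation. Hence $\beta=\alpha+(e^{K_0\tau}-1)\dot u_\tau\,\omega$ satisfies
$$(\partial_\tau-\Delta)\beta=\mathcal R\beta+K_0S_1(\beta)\,\omega .$$
The cone $\Gamma$ is closed, convex and invariant under parallel transport. The right side lies in $\Gamma$ whenever $\beta$ does, so the associated ODE preserves $\Gamma$.

At $\tau=0$ we have $\beta\in\Gamma$. Hamilton's maximum principle [H, §4] therefore gives $\beta\in\Gamma$ for all $\tau$. Finally choose $K\ge1$ with $e^{K_0\tau}-1\le K\tau$ on $[0,1]$. ∎

## 5. The critical volume–capacity inequality

**Proposition 7.** *For all Borel sets $E$, we have $|E|\le C\,\mathrm{Cap}(E)^{n/(n-m)}$.*

*Proof.* Put
$$\Phi(\kappa)=\sup\{|E|:\mathrm{Cap}(E)\le\kappa\}\le\min(1,\kappa),\qquad\Psi(\kappa)=\kappa^{-\frac n{n-m}}\Phi(\kappa).$$
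We must bound $\Psi(\kappa)$ for $\kappa$ below a fixed small constant.

Let $Z$ be compact with $|Z|>0$ and $\mathrm{Cap}(Z)\le\kappa$. Let $h\in SH(\omega)$ be its regularized relative extremal function. By [LN1, §4], $-1\le h\le0$, $h=-1$ a.e. on $Z$, and $H_m(h)=0$ on $\{h<0\}\setminus Z$.

Put $\delta=c_0/8$ and $W=\{h<-\delta\}$. By (2.1),
$$\mathrm{Cap}(W)\le\delta^{-m}\int_ZH_m(h)\le\kappa':=\delta^{-m}\kappa .$$
Set $T=C_1\Phi(\kappa')^{1/n}$, with $C_1$ a large fixed constant. For $\kappa$ small, $T\le\delta/2$ and every ball of radius $\sqrt T$ has volume greater than $|W|$.

For $0<\tau\le T$, let $\Omega_\tau=\{h_\tau<-1/4\}$. By (4.3), $B(x,\sqrt\tau)\subset W$ for every $x\in\Omega_\tau$. In particular, $\Omega_T=\emptyset$. Also, a maximal $2\sqrt\tau$-separated subset of $\Omega_\tau$ has at most $C(T/\tau)^n$ points. So every component of $\Omega_\tau$ has diameter at most
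$$R=C(T/\tau)^n\sqrt\tau .$$

By Lemma 6 and the bound $\tau\dot h_\tau\le C$, there is a fixed $A\ge1$ such that $v=h_\tau/A\in SH(\omega)$ and $S_1(\omega_v)\le C/\tau$. Since $\operatorname{osc}v\le1$,
$$\int_{\Omega_\tau}H_m(v)\le\mathrm{Cap}(W)\le\kappa'.$$

Put $I_\tau=\int_{\{h_\tau\le-1/2\}}H_1(v)$ and $y=\kappa^{(n-1)/(n-m)}$. If $I_\tau\ge y$, apply Proposition 5 with $k=1$, $s=-1/(2A)$ and $\lambda=1/(4A)$. We obtain
$$I_\tau\le Cy\log^{n^2}\!\Big(2+\Big(\frac T\tau\Big)^{2n^2}\frac{T^{n-1}}y\Big)\le Cy\Big(\frac T\tau\Big)^{1/2}\Big(1+\frac{T^{n-1}}y\Big)^{1/2}.$$
The final bound holds trivially when $I_\tau<y$.

For a.e. $x\in Z$, the value $h_\tau(x)$ increases from $-1$ to at least $-1/4$ as $\tau$ runs over $(0,T]$. Since $\dot h_\tau\le AS_1(\omega_v)$,
$$\frac{|Z|}2\le\int_0^T\!\!\int_{\{h_\tau\le-1/2\}}\dot h_\tau\,\omega^n\,d\tau\le A\int_0^TI_\tau\,d\tau\le CTy\Big(1+\frac{T^{n-1}}y\Big)^{1/2}.$$

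Now $T\le C\Psi(\kappa')^{1/n}\kappa^{1/(n-m)}$. Take the supremum over $Z$, using inner regularity of volume. This gives
$$\Psi(\kappa)\le C\big(1+\Psi(\kappa')\big)^{\frac{n+1}{2n}} .$$
For $\varepsilon>0$, the finite number $S=\sup_{\kappa\ge\varepsilon}\Psi(\kappa)$ therefore satisfies $S\le C+C(1+S)^{(n+1)/(2n)}$. The exponent is less than $1$, so $S\le C$ independently of $\varepsilon$. ∎

## 6. Proof of Theorem B

Proposition 7 cannot be applied directly, because $\mathrm{Cap}(\{u<-t\})$ may decay only like $1/t$. We show that a slight regularization of $u$ restores the decay $t^{-m}$.

By approximation and adding a constant, we may assume that $u$ is smooth and $\sup u=-1$. For $\ell\ge0$ put $U_\ell=u_{e^{-\ell}}$. Then $u\le U_\ell\le0$, and $U_\ell$ decreases with $\ell$. Let $\ell_0=2/c_0$ and define
$$\gamma_k(N)=\sup_{\ell\ge\ell_0}c_k^\ell(\{U_\ell<-N\ell\})\le1\qquad(N>0).$$

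If $w\in SH(\omega)$ and $-\ell\le w\le0$, integration by parts gives
$$\int(-u)H_k(w)\le\int(-u)H_{k-1}(w)+\ell .$$
Hence $\int(-u)H_m(w)\le C+m\ell$, and so
$$\gamma_m(N)\le C/N.\tag{6.1}$$

### Step 1. From order $m$ to order $m-1$

We claim that there is a fixed $\delta>0$ with
$$\gamma_{m-1}(3N/c_0)\le C\gamma_m(\delta N)^{1+1/n}\qquad(N\ge1).\tag{6.2}$$

Fix $\ell\ge\ell_0$. Put $A=1+2K$, $\delta=c_0/(8A)$ and
$$w=\max(u/N,-\ell),\qquad v=\frac1{A\ell}\int_\ell^{2\ell}w_{e^{-\sigma}}\,d\sigma .$$
Average Lemma 6 for $w$ over $\sigma\in[\ell,2\ell]$. The coefficient of $\omega$ becomes
$$1+K\ell^{-1}(w_{e^{-\ell}}-w_{e^{-2\ell}})\le A .$$
Thus $v\in SH(\omega)$. It is smooth, $\operatorname{osc}v\le\ell$, and $S_{m-1}(\omega_v)\le e^{C\ell}$ by (4.2).

Suppose $U_\ell(x)<-3N\ell/c_0$. By (4.3), $w=-\ell$ on $B(x,e^{-\ell/2})$. Then (4.1) gives
$$Av(x)\le w_{e^{-\ell}}(x)\le1-c_0\ell\le-c_0\ell/2 .$$
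On the other hand, $Av\ge U_{2\ell}/N$ everywhere. Therefore
$$\{U_\ell<-3N\ell/c_0\}\subset\{v<-3\delta\ell\},\qquad\{v<-\delta\ell\}\subset\{U_{2\ell}<-2\delta N\ell\}.$$

Let $I=\int_{\{v\le-2\delta\ell\}}H_{m-1}(v)\le1$. By (2.1) and the first inclusion,
$$c^\ell_{m-1}(\{U_\ell<-3N\ell/c_0\})\le CI .$$
If $I>0$, apply Proposition 5 with $k=m-1$, $\lambda=\delta\ell$ and $R=\operatorname{diam}X$. By the second inclusion,
$$I^{\frac{n-m}{n-m+1}}\le C\log^n(2+1/I)\,\gamma_m(\delta N).$$
The constant is independent of $\ell$, because the factor $1/\lambda$ cancels $\log Q\le C\ell$. Since $\frac{n-m}{n-m+1}<\frac n{n+1}$, we get $I^{n/(n+1)}\le C\gamma_m(\delta N)$. This proves (6.2).

### Step 2. From order $m-1$ to order $m$

Suppose $\gamma_{m-1}(N)\le CN^{-a}$ for all $N>0$, where $a>1$ is fixed and $a\ne m$. We claim that for $N\ge1$, $\ell\ge\ell_0$ and $1\le p\le\ell$,
$$c_m^p(\{U_\ell<-6N\ell\})\le C\Big[\Big(\frac p{N\ell}\Big)^m+N^{-a}\Big].\tag{6.3}$$

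Define the smooth function
$$z=\frac1\ell\int_0^\infty e^{-\sigma}U_{\ell\sigma}\,d\sigma\le0 .$$
For $\tau=e^{-\ell\sigma}$, integration by parts gives
$$\int_0^\infty e^{-\sigma}\tau\dot u_\tau\,d\sigma=U_0/\ell-z\le-z .$$
So Lemma 6 yields
$$\ell\,dd^cz+(1-Kz)\,\omega\in\Gamma.\tag{6.4}$$

By monotonicity of $U_\ell$,
$$\sum_{j\ge1}e^{1-j}U_{j\ell}\le\ell z\le e^{-1}U_\ell .$$
The upper bound gives $\{U_\ell<-6N\ell\}\subset\{z<-2N\}$. With $c_1^{-1}=\sum_jj^2e^{1-j}$, the lower bound gives
$$\{z<-t\}\subset\bigcup_{j\ge1}\{U_{j\ell}<-(c_1jt)\,j\ell\}.$$
Hence, for $k<m$ and $t>0$,
$$c_k^\ell(\{z<-t\})\le C\sum_{j\ge1}\gamma_{m-1}(c_1jt)\le Ct^{-a}.\tag{6.5}$$

Choose a smooth convex nondecreasing function $\chi\ge-4N$ with $\chi(t)=t$ for $t\ge-3N$. Put
$$\zeta=\chi(z)\ge z,\qquad\eta=1-K\zeta,\qquad\beta=\ell\,dd^c\zeta+\eta\,\omega .$$
For $t\le0$, convexity gives $\chi'(t)\le1$ and $\chi'(t)|t|\le|\chi(t)|$. Thus $\eta\ge\chi'(z)(1-Kz)$, and (6.4) implies $\beta\in\Gamma$.

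For $t\ge1$, consider $w=\ell\max(\zeta,-t)/(1+2Kt)$. It belongs to $SH(\omega)$, as one checks on the open sets $\{\zeta>-2t\}$ and $\{\zeta<-t\}$. It takes values in $[-\ell,0]$, and $\beta\le(1+2Kt)\omega_w$ on $\{\zeta>-t\}$. Therefore
$$\int_GS_k(\beta)\,\omega^n\le Ct^kc_k^\ell(G)\quad\text{for Borel sets }G\subset\{\zeta>-t\}.\tag{6.6}$$

By Stokes' theorem, $\int_X(\beta-\eta\omega)^m\wedge\omega^{n-m}=0$. Expand this identity. Then split $X$ into $\{\zeta>-1\}$ and the sets $\{-2^i<\zeta\le-2^{i-1}\}$, $i\ge1$. By (6.5) and (6.6),
$$\int_XS_m(\beta)\,\omega^n\le C\sum_{k<m}\int_X\eta^{m-k}S_k(\beta)\,\omega^n\le C\sum_{1\le2^i\le8N}2^{i(m-a)}\le C(1+N^{m-a}).$$
Taking $t=5N$ in (6.6) also gives
$$\int_{\{\zeta<-N\}}S_k(\beta)\,\omega^n\le CN^{k-a}\qquad(k<m).$$

Finally let $A'=1+4K$ and $v=p\zeta/(A'N)$. Then
$$\omega_v=\frac p{A'N\ell}\,\beta+\Big(1-\frac{p\eta}{A'N\ell}\Big)\omega .$$
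The last coefficient lies in $[0,1]$, so $v\in SH(\omega)$. Since $\{z<-2N\}=\{\zeta<-2N\}$, inequality (2.1) gives
$$c_m^p(\{z<-2N\})\le A'^m\int_{\{\zeta<-N\}}H_m(v)\le C\sum_{k=0}^m\Big(\frac p{N\ell}\Big)^k\int_{\{\zeta<-N\}}S_k(\beta)\,\omega^n .$$
The two bounds for $S_k(\beta)$ above, together with $p\le\ell$, now give (6.3).

### Step 3. Conclusion

Suppose $\gamma_m(N)\le CN^{-r}$ for some $r\in[1,m]$. Choose $a\in[r+\frac1{2n},r+\frac1n]$ with $a\ne m$. By (6.2), $\gamma_{m-1}(N)\le CN^{-a}$. Then (6.3) with $p=\ell$ gives $\gamma_m(N)\le CN^{-\min(a,m)}$.

Starting from (6.1), we reach $r=m$ after at most $2nm$ steps. So (6.3) holds for some fixed $a>m$.

For $t\ge C$, take $\ell=q\log t$, $N=t/(6\ell)$ and $p=1$ in (6.3). This gives
$$\mathrm{Cap}(\{U_\ell<-t\})\le C\big[t^{-m}+(t^{-1}\log t)^a\big]\le Ct^{-m}.$$
By Proposition 7, $|\{U_\ell<-t\}|\le Ct^{-q}$. Moreover,
$$|\{U_\ell-u>1\}|\le\int_X(U_\ell-u)\,\omega^n=e^{-\ell}=t^{-q}.$$
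Hence $|\{u<-t-1\}|\le Ct^{-q}$. For bounded $t$ the theorem is trivial. ∎

## 7. The sharp relative estimate

Theorem A(1) is proved in Section 8, independently of this section.

**Proof of Theorem A(2).** By (1.1), $u\le\phi$. Apply Theorem B to the function $\psi$ of Lemma 2 and let $b\uparrow a(s)^{-1/m}$. For $s\ge0$ and $t>0$ we get
$$t\,|E_{s+t}|^{1/q}\le C_2\,a(s)^{1/m}\le C_2\Big(\int_0^{|E_s|}f^*\Big)^{1/m}.$$
Put $s_0=0$ and
$$s_{j+1}=s_j+C_22^{(j+1)/q}\Big(\int_0^{2^{-j}}f^*\Big)^{1/m}.$$
By induction, $|E_{s_j}|\le2^{-j}$. Since $x\mapsto x^{1/m}$ is subadditive and $\frac1m-\frac1q=\frac1n$,
$$\lim_js_j\le C\sum_{j\ge0}2^{j/q}\sum_{i>j}\big(2^{-i}f^*(2^{-i})\big)^{1/m}\le C\sum_{i\ge1}2^{-i/n}f^*(2^{-i})^{1/m}\le C\Lambda(f).$$
Thus $u\ge\phi-C\Lambda(f)$ a.e., and hence everywhere. ∎

**Proof of Theorem A(3).** Choose $x_0$ with $\phi(x_0)=0$, and put
$$\tilde f(x)=f^*\big(|B(x_0,d(x_0,x))|\big).$$
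Metric spheres have volume zero, so $\tilde f$ is a rearrangement of $f$. Let $u$ be the corresponding solution.

Since $\theta\le\omega$, we have $H_m(u)\ge H(u)$. Property (P2) in $SH(\omega)$, applied to $u,0,\dots,0$, gives $1+\Delta u\ge(M\tilde f)^{1/m}$ as distributions. By (4.1) and (4.2),
$$\dot u_\tau(x_0)\ge c_0M^{1/m}f^*(C\tau^n)^{1/m},$$
where $C\ge1$ and $f^*=0$ on $[1,\infty)$. Integrate over $0<\tau\le1$, substitute $s=C\tau^n$, and use $u_\tau\le1$. This gives $1-u(x_0)\ge C^{-1}M^{1/m}\Lambda(f)$. In particular, $u(x_0)=-\infty$ when $\Lambda(f)=\infty$. ∎

**Proof of Theorem C.** Assume $|E|>0$ and take $f=\mathbf 1_E/|E|$. Then $\Lambda(f)=n|E|^{-1/q}$. The solution $u$ satisfies $\phi-T\le u\le\phi$, with $T=C|E|^{-1/q}\ge1$. Testing with $T^{-1}u+(1-T^{-1})\phi$ gives
$$\mathrm{Cap}_\phi(E)\ge T^{-m}M\ge C^{-1}M|E|^{(n-m)/n}.\qquad∎$$

## 8. Proof of Theorem A(1)

Let $V=P(0)$. We use [PSWZ, Theorem 1.3]: *if $\mathfrak m(V)>0$, then every non-$m$-polar positive measure of mass $\mathfrak m(V)$ equals $H(u)$ for some $u\in SH(\theta)$.*

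The first lemma is an argument of Cegrell [Ce].

**Lemma 8.** *Let $\nu$ be a finite non-$m$-polar measure, and let $w_j\in SH(\theta)$ with $\sup w_j=0$. Then a subsequence converges $\nu$-a.e. to a finite limit.*

*Proof.* We may assume $w_j\to w$ in $L^1(\omega^n)$. Since $w$ is finite $\nu$-a.e., truncation reduces us to proving convergence in $L^1(\nu)$ for uniformly bounded sequences.

We have $\limsup w_j\le w$, with equality outside an $m$-polar set. The same holds for convex combinations of tails of the sequence. By Mazur's lemma, $w$ is therefore the only weak limit point of $(w_j)$ in $L^2(\nu)$. Thus $\int(w_j-w)\,d\nu\to0$. Also $(w_j-w)_+\to0$ pointwise, so $w_j\to w$ in $L^1(\nu)$. ∎

Let $\mathcal F_v$ be the set of functions in $SH(\theta)$ that have a minorant in $\mathcal E_v$.

**Lemma 9.** *Let $v\in SH(\theta)$ with $v\le0$ and $\mathfrak m(v)>0$.*

*(a) Suppose each of $u_1,\dots,u_N$ lies in $\mathcal F_v$ or satisfies $\mathfrak m(\max(u_i,v))=\mathfrak m(u_i)$. Then for all $b\ge1$,*
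$$\psi_b=P\big(b\min(v,u_1,\dots,u_N)-(b-1)v\big)\in\mathcal E_v .$$

*(b) Suppose $w_j\in\mathcal F_v$, $\sup w_j=0$ and $H(w_j)\le\nu$, with $\nu$ finite and non-$m$-polar. Then a subsequence has a common minorant in $\mathcal E_v$.*

*Proof.* (a) By (P4), we may replace each $u_i\in\mathcal F_v$ by a minorant in $\mathcal E_v$. So we may assume the second alternative holds for all $i$. Put $u_0=v$ and choose $s>0$ with
$$b^m\sum_{i=0}^N\int_{\{u_i\le-s\}}H(u_i)<\mathfrak m(v).$$
For $k>s$, let $u_i^k=\max(u_i,v-k)$. It has the same mass as $u_i$. By (P1), the integrals above are unchanged when $H(u_i)$ is replaced by $H(u_i^k)$.

The envelope $P(b\min_iu_i^k-(b-1)v)$ has the singularity type of $v$, hence mass $\mathfrak m(v)$. By Lemma 1, some contact set $D_i$ meets $\{u_i>-s\}$. So the supremum of the envelope is at least $-bs$. Letting $k\to\infty$ shows that $\psi_b$ exists.

For $b'>b$,
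$$v\ge\psi_b\ge\tfrac b{b'}\psi_{b'}+\big(1-\tfrac b{b'}\big)v.\tag{8.1}$$
By (P2) and (P4), $\mathfrak m(v)\ge\mathfrak m(\psi_b)\ge(1-b/b')^m\mathfrak m(v)$. Let $b'\to\infty$.

(b) Put $w_0=v$ and enlarge $\nu$ so that $H(v)\le\nu$. By Lemma 8, after extraction $\inf_jw_j>-\infty$ holds $\nu$-a.e. Given $b\ge1$, choose $s$ with $b^m\nu(\inf_jw_j\le-s)<\mathfrak m(v)$.

By (a), $P(b\min_{j\le l}w_j-(b-1)v)$ has mass $\mathfrak m(v)$. By Lemma 1, its Hessian measure is at most $b^m\nu$. So one of its contact sets meets $\{\inf_jw_j>-s\}$, and its supremum is at least $-bs$.

The decreasing limit $\psi_b$ as $l\to\infty$ therefore exists for every $b\ge1$, and it satisfies (8.1). Hence $\psi_1\in\mathcal E_v$ is the required minorant. ∎

**Lemma 10.** *Suppose $w_j\in SH(\theta)$ are nonpositive and have a common minorant in $\mathcal E_\phi$. Suppose $H(w_j)\le\lambda_j\mu$ on $\{\phi>-j\}$, with $\lambda_j\to\lambda$. Then some $w\in\mathcal F_\phi$ satisfies $H(w)\le\lambda\mu$.*

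*Proof.* Put $w^{k,l}=P(\min(w_k,\dots,w_l))$. By Lemma 1, $H(w^{k,l})\le(\sup_{j\ge k}\lambda_j)\mu$ on $\{\phi>-k\}$. Take $w=(\lim_k\lim_lw^{k,l})^*$ and apply (P3) twice. ∎

**Existence.** Fix $b>1$, and put
$$\phi_j=\max(\phi,V-j),\qquad\nu_j=\mathbf 1_{\{\phi\le-j\}}H(\phi_j).$$
By (P1) and (P4), $\nu_j(X)\to\mathfrak m(V)-M$. By the theorem quoted above, there are $u_j\in\mathcal E_V$ with $\sup u_j=0$ and
$$H(u_j)=(1-b^{-1})^m\nu_j+\lambda_j\mu .$$
The constants $0<\lambda_j\le\mathfrak m(V)/M$ are fixed by the total mass. They converge to a limit $\lambda(b)$, and $\lambda(b)\to1$ as $b\to\infty$.

Since $\phi_j\le V$, Lemma 9(a) gives $\psi_j=P(bu_j-(b-1)\phi_j)\in\mathcal E_V$. Let $D_j$ be its contact set. By Lemma 1,
$$H(\psi_j)\le b^m\lambda_j\mathbf 1_{D_j}\mu,$$
so $\mu(D_j)\ge b^{-m}M$. On $D_j$ we have $\psi_j\ge bu_j$. Lemma 8 applied to $(u_j)$ thus shows that $\sup\psi_j$ is bounded below along a subsequence.

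Apply Lemma 9(b) to $\psi_j-\sup\psi_j$. A further subsequence of $(\psi_j)$ then has a common minorant $\psi\in\mathcal E_V$. Hence
$$u_j\ge b^{-1}\psi+(1-b^{-1})\phi\ge P(\min(\psi,\phi)).$$
The last function lies in $\mathcal E_\phi$ by Lemma 9(a), because $\psi$ has maximal mass. Lemma 10 gives $w_b\in\mathcal F_\phi$ with $H(w_b)\le\lambda(b)\mu$.

Normalize $\sup w_b=0$ and apply Lemmas 9(b) and 10 to $w_2,w_3,\dots$. We obtain $u\in\mathcal F_\phi$ with $H(u)\le\mu$. By (P4), $\mathfrak m(u)\ge M$, so $H(u)=\mu$. Normalize $\sup u=0$.

It remains to show that $u\le\phi$. A minorant $u'\in\mathcal E_\phi$ of $u$ also lies in $\mathcal E_u$. By Lemma 9(a), for every $b>1$ there is $\rho_b\in SH(\theta)$ with $\sup\rho_b=0$ and
$$b^{-1}\rho_b+(1-b^{-1})u\le u'+O(1)\le\phi+O(1).$$
The left side is nonpositive, so it is at most $\phi$ by (1.1). As $b\to\infty$, $b^{-1}\rho_b\to0$ in $L^1$. Thus $u\le\phi$, and $u\in\mathcal E_\phi$.

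**Uniqueness.** Let $u,v$ be two normalized solutions, and let $b>1$. Since $u,v\le\phi$, Lemma 9(a) shows that $\psi_b=P(bu-(b-1)v)$ exists and has mass at least $M$. By Lemma 1, $H(\psi_b)=h\mu$, where $h$ vanishes outside the contact set $D$. On $D$, (P1) and (P2) give
$$\mu\ge H\big(b^{-1}\psi_b+(1-b^{-1})v\big)\ge\big(b^{-1}h^{1/m}+1-b^{-1}\big)^m\mu .$$
So $h\le1$. Comparing masses, $h=1$ holds $\mu$-a.e., and hence $\mu(X\setminus D)=0$.

Write $\psi_b=\rho_b+bt_b$ with $\sup\rho_b=0$. Outside an $m$-polar set,
$$u-v\ge t_b+(\rho_b-v)/b,$$
with equality $\mu$-a.e. By Lemma 8, the last term tends to $0$ a.e. for $\mu+\omega^n$, along a sequence $b\to\infty$. Hence $t_b$ converges to some $t$, we have $u-v=t$ $\mu$-a.e., and $u\ge v+t$ everywhere.

Exchanging $u$ and $v$ gives $u=v+t$. The normalization forces $t=0$. ∎
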